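# Persistence of analyticity and the zero surface tension limit for unstable fluid interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the interface between two ideal irrotational fluids with surface tension $\sigma$, in any dimension, for any density ratio, and without any stability condition. For analytic data of arbitrary size and radius $\alpha$, we show that the solution exists and stays analytic on a time interval of length comparable to $\alpha$, uniformly as $\sigma\to0$. On this interval it converges at the rate $\sigma$ to the analytic Kelvin–Helmholtz or Rayleigh–Taylor flow. Both the length and the rate are optimal. For fixed $\sigma>0$, we show that analyticity persists for as long as a Sobolev norm stays bounded. This covers three-dimensional gravity-capillary water waves.

## 1. Introduction

We consider two incompressible, inviscid, irrotational fluids in $\mathbb T^d\times\mathbb R$, where $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ and $d\ge1$. They occupy the regions $\Omega_\pm(t)=\{\pm(y-\eta(t,x))>0\}$ and obey

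$$
\begin{aligned}
&\Delta_{x,y}\Phi_\pm=0 &&\text{in }\Omega_\pm(t),\\
&\partial_t\eta=\partial_y\Phi_\pm-\nabla\eta\cdot\nabla_x\Phi_\pm &&\text{on } y=\eta,\\
&[\![\partial_t\Phi+\tfrac12|\nabla_{x,y}\Phi|^2+g\eta]\!]=\sigma\mathcal H(\eta) &&\text{on } y=\eta .
\end{aligned}\tag{1.1}
$$

Here $\mathcal H(\eta)=\operatorname{div}\big(\nabla\eta/\sqrt{1+|\nabla\eta|^2}\big)$ and $[\![f]\!]=\rho_-f_--\rho_+f_+$. The densities satisfy $\rho_\pm\ge0$ and $\rho_++\rho_-=1$, the constant $g\in\mathbb R$ is gravity, and $\sigma\ge0$ is the surface tension. The potentials are $\Phi_\pm=v_\pm\cdot x+\phi_\pm$, where $v_\pm\in\mathbb R^d$ are the velocities at infinity and $\phi_\pm$ are periodic with finite Dirichlet integral. The last equation holds up to a function of time. Equal densities give the vortex sheet, and $\rho_+=0$ gives water waves.

When $\sigma=0$ and both densities are positive, (1.1) is ill-posed in Sobolev spaces; see [16] and the survey [7]. For analytic data it was solved, in two and three dimensions, by Sulem, Sulem, Bardos and Frisch [27] and by Sulem and Sulem [26]. When $\sigma>0$ the problem is well-posed in Sobolev spaces [3, 4, 10, 25], but the resulting existence time shrinks to zero with $\sigma$.

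The limit $\sigma\to0$ has been justified in stable regimes. Ambrose and Masmoudi [5] treated water waves, and Pusateri [23] let the upper density vanish along with $\sigma$. Lannes [21] obtained uniform existence times under a nonlinear Kelvin criterion, which for fixed positive densities forces the velocity jump to be $O(\sigma^{1/4})$. None of these results applies to a fixed nonzero velocity jump. That regime has been studied numerically and by formal asymptotics for $d=1$ [11, 15]. A different regularization, by thin vortex layers, was recently justified in three dimensions [12]. To our knowledge, it has remained open whether the analytic flows of [26, 27] are the limits of the capillary flows with the same data.

We answer this question for periodic graphs in every dimension. The obstacle is that surface tension is a quasilinear term of order $3/2$, so the Cauchy–Kovalevskaya theorem does not apply. Conjugating this term by an analytic weight of radius $\alpha$ produces an error of size $\alpha\sqrt\sigma|k|^{3/2}$ at frequency $k$, whereas a shrinking radius absorbs only errors of size $|k|$. For $d=1$, arclength makes the leading coefficients constant in space [15], but surfaces have no such parametrization.

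The same obstacle affects the persistence of analyticity for fixed $\sigma$. Persistence is classical for the Euler equations and for hyperbolic systems [2, 6, 18, 19, 22], and Alazard, Burq and Zuily [1] developed an analytic theory of gravity water waves. We know of no corresponding result for capillary surfaces.

Our results are as follows.

1. For analytic data of any size, Theorem 2.1 gives an existence time and a radius of analyticity that depend neither on $\sigma$ nor on the densities. It also gives convergence in an analytic norm at the rate $\sigma$. Theorem 2.3 shows that the order of the existence time is optimal and that analyticity cannot be replaced by a weaker Gevrey condition.

2. For fixed $\sigma>0$, Theorem 2.2 shows that the persistence time in the analytic class equals the persistence time in a Sobolev space. The radius decays at most exponentially while the Sobolev norm is bounded.

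3. The proofs rest on the commutator estimate of Lemma 4.1, which is better by half a derivative for time derivatives than for space derivatives. We therefore propagate time derivatives by an energy estimate and recover space derivatives from the ellipticity of surface tension. Both steps are used only at frequencies above $1/\sigma$. Below that threshold the equation is effectively of first order.

Several ingredients have earlier sources. Norms with a time-dependent radius go back to Foias and Temam [13]; see also [22]. Biswas, Hudson and Tian [9] combine them with commutator estimates to match Gevrey and Sobolev persistence times for the Navier–Stokes equations. Time derivatives are used in capillary energy estimates in [21, 24]. Recovering analyticity from the iterates of an elliptic operator is the idea of Kotake and Narasimhan [17], and shifted factorial weights appear in [18].

## 2. Main results

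Constants may depend on $d$, $g$ and $v_\pm$ without mention. They do not depend on $\sigma$ or $\alpha$ unless we say so. Except in Theorem 2.3, they do not depend on $\rho_\pm$.

### 2.1. Functional analytic framework

We write $H^r$ for the mean-free distributions on $\mathbb T^d$, or pairs of them, with
$$\|f\|_r^2=\sum_{k\ne0}|k|^{2r}|\hat f_k|^2<\infty .$$
The Fourier multiplier $|k|$ is denoted by $\Lambda$, the mean of $f\cdot f'$ by $\langle f,f'\rangle$, and translation by $\tau_zf=f(\cdot+z)$.

With $|k|_1=\sum_i|k_i|$, the analytic Gevrey norm of radius $\alpha$ is
$$\|f\|_{r,\alpha}^2=\sum_{k\ne0}|k|^{2r}e^{2\alpha|k|_1}|\hat f_k|^2 .$$
A function is real analytic exactly when this norm is finite for some $\alpha>0$.

### 2.2. The functional differential equation

The mean of $\eta$ is conserved, and we take it to be zero. For mean-free $f$, let $\phi$ be the finite energy harmonic function in $\Omega_\pm$ with $\mp(\partial_y-\nabla\eta\cdot\nabla_x)\phi=f$ on the interface. Let $N_\pm f$ be its trace, with the mean removed, and put
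$$G=(\rho_-N_-+\rho_+N_+)^{-1}.$$

Let $\psi_\pm$ be the traces of $\phi_\pm$. As in [8, 21], the unknown is $U=(\eta,\psi)$ with $\psi=\rho_-\psi_--\rho_+\psi_+$ modulo constants. The kinematic condition expresses $w=\partial_t\eta$ and $\psi_\pm$ in terms of $U$:
$$
w=G\Big(\psi-\sum_\pm\rho_\pm N_\pm(v_\pm\cdot\nabla\eta)\Big),\qquad \psi_\pm=\mp N_\pm(w+v_\pm\cdot\nabla\eta).\tag{2.1}
$$
The traces $(V_\pm,B_\pm)$ of the velocities $(\nabla_x\Phi_\pm,\partial_y\Phi_\pm)$ are determined by
$$
V_\pm+B_\pm\nabla\eta=v_\pm+\nabla\psi_\pm,\qquad B_\pm-V_\pm\cdot\nabla\eta=w.\tag{2.2}
$$
Set $q=[\![\frac12|V|^2+\frac12B^2-Bw]\!]$, with its mean removed, and $g'=g(\rho_--\rho_+)$. Then (1.1) becomes
$$
\partial_tU=\mathcal F_\sigma(U):=\big(w,\;-q-g'\eta+\sigma\mathcal H(\eta)\big).\tag{2.3}
$$

### 2.3. Main results

All data and solutions are real. The integer $s$ below depends only on $d$ and is fixed in Section 3.

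**Theorem 2.1.** *For every $M\ge1$ there are $c,C>0$ with the following property. Let $0<\alpha\le1$ and $\|U_0\|_{s,\alpha}\le M$.*

*(i) For $0<\sigma\le\alpha$, equation (2.3) has a unique smooth solution $U^\sigma$ on $[0,c\alpha]$ with $U^\sigma(0)=U_0$, and*
$$\|U^\sigma(t)\|_{0,c\alpha}\le C .$$
*For $\alpha<\sigma\le1$ the same holds with $c$ depending also on $\alpha$.*

*(ii) For $\sigma=0$ there is a solution $U^0$ on $[0,c\alpha]$ with the same data and the same bound. It is unique among solutions bounded in some analytic Gevrey norm, and*
$$\|U^\sigma(t)-U^0(t)\|_{0,c\alpha}\le C\sigma t\qquad(0<\sigma\le\alpha,\ 0\le t\le c\alpha).$$

**Remark 2.1.** At $t=0$ we have $\partial_t(\psi^\sigma-\psi^0)=\sigma\mathcal H(\eta_0)$. Hence the rate $\sigma t$ is sharp unless the initial interface is flat. We make no claim about convergence on the whole lifespan of $U^0$.

**Theorem 2.2.** *Let $0<\sigma\le1$, $0<\alpha\le1$ and $M\ge1$. Let $U\in C([0,T];H^s)$ solve (2.3), with*
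$$\|U(0)\|_{s,\alpha}\le M,\qquad \sup_{[0,T]}\|U(t)\|_s\le M.$$
*Then $U$ is smooth, it is of Gevrey order $3/2$ in time, and*
$$\|U(t)\|_{0,\,c\alpha e^{-\beta t}}\le C\qquad(0\le t\le T),$$
*where $c,\beta,C$ depend only on $M$ and $\sigma$.*

**Remark 2.2.** Every analytic $U_0$ satisfies $\|U_0\|_{s,\alpha}\le\|U_0\|_s+1$ for small $\alpha$. So an analytic solution can lose analyticity only if its $H^s$ norm becomes unbounded. The case $\sigma>1$ reduces to $\sigma=1$ by rescaling $t$, $\psi$, $g$ and $v_\pm$.

**Theorem 2.3.** *Assume that $\rho_+\rho_->0$ and $v_+\ne v_-$. There is $C_*>0$ with the following property. For each $\alpha\in(0,1]$ there are data $U_0^\sigma$, with $\|U_0^\sigma\|_{s,\alpha}\to0$ as $\sigma\to0$, such that no sequence of corresponding solutions with $\sigma\to0$ is bounded in $C([0,C_*\alpha];H^s)$.*

*For each $\theta\in(0,1)$ there are data with $\|e^{\Lambda^\theta}U_0^\sigma\|_s\to0$ for which the same conclusion holds on every interval $[0,T]$, $T>0$.*

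Section 3 collects estimates on the linearized equation. Section 4 bounds all derivatives of a solution and proves Theorems 2.1(i) and 2.2. Section 5 treats the limit $\sigma\to0$. Two lemmas are proved in the Appendix.

## 3. Preliminaries

Let $P$ be either the identity or the projection onto the modes $|k|\le k_0$. We study (2.3) together with its Galerkin approximations,
$$
\partial_tU=P\mathcal F_\sigma(U),\qquad U=PU.\tag{3.1}
$$

We call a Banach space valued function of $U$ *regular* if there is an integer $m$ such that, for every $M$ and some $\delta=\delta(M)>0$, it extends to a bounded holomorphic function on the convex set
$$\mathcal O^m_M=\{U\in H^m:\ \|\operatorname{Re}U\|_m<M,\ \|\operatorname{Im}U\|_m<\delta\}.$$
We require $m$, $\delta$ and the bound to be independent of $\rho_\pm$, $P$ and $\sigma\in[0,1]$. Products of regular functions are regular. By Cauchy's inequalities, so are their derivatives.

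**Lemma 3.1.** *Let $Q(U)$ be regular as an operator $H^a\to H^b$, and suppose that $\tau_zQ(U)=Q(\tau_zU)\tau_z$ for real $z$. Then $Q(U)$ is regular as an operator $H^{a+r}\to H^{b+r}$ for every $r\ge0$.*

*Proof.* Differentiating in $z$ gives
$$\partial_i(Q(U)f)=Q(U)\partial_if+Q'(U)[\partial_iU]f .$$
The operator $Q'(U)[\partial_iU]:H^a\to H^b$ is regular, with $m$ increased by one. This proves the case $r=1$. Now iterate and interpolate. ∎

The next lemma, proved in the Appendix, describes the linearization $\mathcal L_\sigma=\mathcal F_\sigma'$.

**Lemma 3.2.** *The map $\mathcal F_\sigma$ is regular with values in every $H^r$. For $Z=(h,f)$,*
$$
\mathcal L_\sigma(U)Z=\big(G(f-\Theta h),\ \Theta^*G(f-\Theta h)-Sh-\sigma\ell h\big),\tag{3.2}
$$
*where $\Theta^*$ is the transpose of $\Theta$. For each $r\ge\frac12$ the following operators are regular:*
$$G,S:H^r\to H^{r-1},\qquad \Theta:H^r\to H^r,\qquad \Theta^*:H^{r-1}\to H^{r-1},\qquad \ell:H^{r+1/2}\to H^{r-3/2},$$
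$$(PGP)^{-1}P:H^{r-1}\to H^r,\qquad (P\ell P)^{-1}P:H^{r-3/2}\to H^{r+1/2}.$$
*For real $U$ the operators $G,S,\ell$ are symmetric, and*
$$\langle Gf,f\rangle\ge c\|f\|_{1/2}^2,\qquad \langle\ell h,h\rangle\ge c\|h\|_1^2,$$
*with $c>0$ depending only on $\|\nabla\eta\|_{L^\infty}$.*

Fix an integer $s_0\ge3$ that serves as $m$ for all these operators with $r\in\{\frac12,\frac32,2\}$, and for $\mathcal H$ with values in $H^0$. Put
$$p=s_0+2,\qquad n_*=2p^2 .$$
For $Z=(h,f)$ define
$$|Z|_e^2=\|Z\|_{1/2}^2+\sigma\|h\|_1^2,\qquad |Z|_+=|\Lambda Z|_e+\sqrt\sigma\,|\Lambda^{3/2}Z|_e .$$
Thus $|Z|_+$ is equivalent to $\|Z\|_{3/2}+\sqrt\sigma\|Z\|_2+\sigma\|h\|_{5/2}$. By interpolation,
$$
|\Lambda Z|_e\le\kappa|Z|_e+\kappa^{-1/2}|\Lambda^{3/2}Z|_e\qquad(\kappa>0).\tag{3.3}
$$

Throughout, $D=\partial_t^j\partial_x^\gamma$ denotes a monomial of order $n=j+|\gamma|\ge1$. For a solution of (3.1), induction on $j$ shows that $\partial_t^jU$ is a regular function of $U$ with values in every $H^r$. We may therefore fix $s\ge4s_0$ such that $\mathcal F_\sigma$ is regular from $H^s$ to $H^{s_0}$ and
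$$
|DU(t)|_e\le C(M)\quad\text{whenever } n\le n_* \text{ and } \|U(t)\|_s\le M.\tag{3.4}
$$

**Lemma 3.3.** *Let $0<\sigma\le1$, let $U$ be real with $\|U\|_{s_0}\le2M$, and write $\mathcal L=\mathcal L_\sigma$. The following hold with $C=C(M)$.*

*(i) For every $m\ge0$,*
$$\frac1{m!}\big|\mathcal L^{(m)}(U)[Z_1,\dots,Z_m]Z_0\big|_e\le C^{m+1}|Z_0|_+\prod_{i=1}^m\|Z_i\|_{s_0}.$$

*(ii) If $Z=PZ$ is smooth, then $|Z|_+\le C\big(|P\mathcal L(U)Z|_e+\sigma^{-1}|Z|_e\big)$.*

*(iii) Suppose also that $\|\partial_tU\|_{s_0}\le M'$ on $[0,T]$. If a real $Z=PZ\in C^1([0,T];H^3)$ solves $\partial_tZ=P\mathcal L(U)Z+F$, then*
$$|Z(t)|_e\le C|Z(0)|_e+C\int_0^t\big((\sigma^{-1}+M')|Z|_e+|F|_e\big)\,dt'.$$
*The same is true if $\mathcal L(U)$ is replaced by an average of such operators.*

*Proof.* (i) By Lemma 3.2, $|\mathcal L(U)Z|_e\le C|Z|_+$ on $\mathcal O^{s_0}_{2M+1}$. Apply Cauchy's inequalities.

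(ii) Write $P\mathcal L(U)Z=(a,b)$. By (3.2),
$$PGPf=a+PG\Theta h,\qquad \sigma P\ell Ph=-b+P(\mathcal L_0(U)Z)_2 .$$
Hence
$$\|f\|_2\le C(\|a\|_1+\|h\|_2),\qquad \sigma\|h\|_{5/2}\le C(\|b\|_{1/2}+\|Z\|_{3/2}).$$
Since $\sqrt\sigma\|h\|_2\le|\Lambda Z|_e$, we get $|Z|_+\le C(|P\mathcal L(U)Z|_e+|\Lambda Z|_e)$. Now use (3.3) with $\kappa$ a large multiple of $1/\sigma$.

(iii) We have $\mathcal L=J\mathcal A$, where $J(a,b)=(b,-a)$ and $\mathcal A$ is symmetric:
$$\langle\mathcal AZ,Z'\rangle=\langle G(f-\Theta h),f'-\Theta h'\rangle+\langle Sh,h'\rangle+\sigma\langle\ell h,h'\rangle .$$
By Lemma 3.2,
$$|\langle\mathcal AZ,Z'\rangle|\le C|Z|_e|Z'|_e,\qquad |\langle(\partial_t\mathcal A)Z,Z\rangle|\le CM'|Z|_e^2,$$
$$\langle\mathcal AZ,Z\rangle\ge c_0|Z|_e^2-C_0\|h\|_{1/2}^2 .$$
Let $P_\sigma$ project onto $|k|\le2C_0/(c_0\sigma)$. Then $C_0\|(1-P_\sigma)h\|_{1/2}^2\le\frac{c_0}2\sigma\|h\|_1^2$, so
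$$E=\langle\mathcal AZ,Z\rangle+C_0\|P_\sigma h\|_{1/2}^2$$
is equivalent to $|Z|_e^2$. The orthogonality relation $\langle\mathcal AZ,PJ\mathcal AZ\rangle=0$ gives
$$\frac{dE}{dt}=\langle(\partial_t\mathcal A)Z,Z\rangle+2\langle\mathcal AZ,F\rangle+2C_0\langle\Lambda P_\sigma h,\partial_th\rangle .$$
Finally, $\|P_\sigma h\|_{3/2}\le C\sigma^{-1}|Z|_e$ and $\|G(f-\Theta h)\|_{-1/2}\le C|Z|_e$. Therefore
$$\frac{dE}{dt}\le C\big((\sigma^{-1}+M')|Z|_e+|F|_e\big)\sqrt E ,$$
which gives the claim. Every bound used here survives averaging. ∎

For $\sigma>0$, apply (iii) and Gronwall's inequality to the difference of two solutions. This proves uniqueness for (2.3) in $C([0,T];H^s)$.

## 4. Estimates on the derivatives of a solution

Let $0<\sigma\le1$. Given parameters $A,R\ge1$ and $L>0$, set
$$\kappa_n=\max\{1,R(n-p)\},\qquad \omega_n=\kappa_1\cdots\kappa_n=R^{(n-p)_+}(n-p)_+!,\qquad \mu_n=(1+\sigma\kappa_n)^{1/2}.$$
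Here $\kappa_n$ is the frequency associated with derivatives of order $n$, and $\kappa_n\mu_n$ is the corresponding time frequency. For $D=\partial_t^j\partial_x^\gamma$ of order $n$, put
$$W_D=A\,\omega_n(L\mu_n)^j,\qquad W_D^+=A\,\omega_{n+1}L^j\mu_{n+2}^{j+1}.$$
The bounds to be propagated are
$$\text{(a)}\quad|DU|_e\le W_D,\qquad\qquad\text{(b)}\quad|DU|_+\le2d\,W_D^+ .$$

For $n\ge n_*$ we have $Rn/2\le\kappa_n\le Rn$ and $\kappa_{n+1}/\kappa_n\le1+2/n$. Hence $(\mu_{n+2}/\mu_n)^{n+1}$ is bounded. With an absolute constant $C$, it follows that
$$
1\le\frac{W_D^+}{\kappa_n\mu_nW_D}\le C,\qquad 1\le\frac{W_{\partial_tD}}{L\kappa_n\mu_nW_D}\le C,\qquad W_{\partial_iD}\ge\kappa_nW_D .\tag{4.1}
$$

For any $n$, if (a) holds for all $\partial_x^{\gamma'}D$ with $|\gamma'|=1,2$, interpolation gives
$$
|DU|_+\le dA\,\omega_{n+1}\big(1+\sqrt{\sigma\kappa_{n+2}}\big)(L\mu_{n+2})^j\le\sqrt2\,d\,W_D^+ .\tag{4.2}
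$$
If (a) holds for all $\partial_x^{\gamma'}D$ with $|\gamma'|=s_0$, then
$$
\|DU\|_{s_0}\le d^{s_0/2}A\,\omega_{n+s_0}(L\mu_{n+s_0})^j .\tag{4.3}
$$

A smooth solution of (3.1) satisfies
$$
\partial_tDU=P\mathcal L(U)DU+P\mathcal C_D,\qquad \mathcal C_D:=D\mathcal F_\sigma(U)-\mathcal L(U)DU .\tag{4.4}
$$
The following commutator estimate is proved in the Appendix.

**Lemma 4.1.** *There is $C_1=C_1(M)\ge1$ with the following property. Let $U$ be smooth and real, let $\|U\|_{s_0}\le2M$ at a given time, and let $R\ge C_1^2A^2$. Let $D$ have order $n\ge n_*$ and contain $j$ time derivatives. Among the monomials with at most $j$ time derivatives, assume (a) for those of order at most $n$, and (b) for those of order at most $n-1$. Then*
$$|\mathcal C_D|_e\le C_1A\,n\,\mu_nW_D .$$
*If $D=\partial_t^n$, then*
$$|\mathcal C_D|_e\le C_1A\,n\,W_D .$$

Note that $C_1$ does not depend on $L$. We first use the lemma at the initial time.

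**Lemma 4.2.** *For $0<\varepsilon\le1$ there is $A_0=A_0(M,\varepsilon)$ with the following property. If $U$ is a smooth solution of (3.1) with $\|U(0)\|_{s,\alpha}\le M$, $0<\alpha\le1$, and if $R\ge A_0/\alpha$, then*
$$|DU(0)|_e\le A_0\,\omega_n(\varepsilon\mu_n)^j\qquad\text{for all }D.$$

*Proof.* We first prove (a) at $t=0$ for all $D$, with parameters $A_1,L_1\ge1$ depending only on $M$ and with $R_1=C_1^2A_1^2/\alpha$. By (3.4) we can choose $A_1\ge2M$ so that (a) holds for all orders $n\le n_*$. For $j=0$, (a) follows from $s\ge p+1$ and the inequality $|k|^m\le m!\,\alpha^{-m}e^{\alpha|k|_1}$.

Suppose that (a) holds for all monomials with at most $j$ time derivatives. By (4.2), so does (b). Let $D$ have $j$ time derivatives and order $n\ge n_*$. Then (4.4), Lemma 3.3(i), Lemma 4.1 and (4.1) give
$$|\partial_tDU|_e\le CW_D^++C_1A_1n\mu_nW_D\le C'\kappa_n\mu_nW_D ,$$
where $C'=C'(M)\ge1$ does not depend on $L_1$. With $L_1=C'$, the right side is at most $W_{\partial_tD}$. This closes the induction on $j$.

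Now let $R\ge(L_1/\varepsilon)^2R_1$. Passing from $R_1$ to $R$ decreases neither $\mu_n$ nor $\omega_n$. For $n\ge2p$ it multiplies $\omega_n$ by at least $(L_1/\varepsilon)^n$. The orders $n<2p$ are covered by taking $A_0\ge A_1(L_1/\varepsilon)^{2p}$. ∎

From now on the weights depend on time through
$$R=R_0e^{\beta t}.$$
They are nondecreasing in $t$. Since $\omega_n$ is proportional to $R^{n-p}$ for $n\ge p$, we have
$$
n\int_0^tW_D\,dt'\le\frac2\beta W_D(t)\qquad(n\ge n_*).\tag{4.5}
$$
Given $K\ge4$, call an order $n$ *high* if $n>n_*$ and $\sigma R_0n\ge K$. Otherwise call it *low*.

For high $\bar n$, let $(\mathrm H_{\bar n})$ be the statement that (a) holds for all orders $n\le\bar n$ and (b) holds for order $\bar n-1$. By (4.2), it implies (b) for all orders $n\le\bar n-1$.

**Proposition 4.3.** *There are $\varepsilon\in(0,1]$, $K\ge4$ and $C_2\ge1$, depending only on $M$, with the following property. Take $L=\varepsilon$ and*
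$$
A\ge C_2,\qquad R_0\ge C_2A^2/\alpha,\qquad \beta\ge C_2\big(A+\min\{R_0,1/\sigma\}\big).\tag{4.6}
$$
*Let $U$ be a smooth solution of (3.1) with $\|U(0)\|_{s,\alpha}\le M$, $0<\alpha\le1$. Then, for all $D$,*
$$|DU(0)|_e\le\tfrac14W_D(0),\qquad |DU(0)|_+\le dW_D^+(0).$$
*Suppose further that $\bar n$ is high, and that $(\mathrm H_{\bar n})$ and $\|U\|_{s_0}\le2M$ hold on $[0,T]$. Then, on $[0,T]$,*
$$|DU|_e\le\tfrac12W_D\quad\text{for all high orders }n\le\bar n,\qquad |DU|_+\le dW_D^+\quad\text{for order }\bar n-1 .$$

*Proof.* We choose $\varepsilon$ and $K$ in Step 1, then $A_0$ by Lemma 4.2, and finally $C_2$ large. The bounds at $t=0$ follow from Lemma 4.2 and (4.2) once $C_2\ge4A_0$. Let $n\le\bar n$ be high.

*Step 1: monomials containing a space derivative.* Let $D'$ be any monomial of order $n-1\ge n_*$. Write $\kappa=\kappa_{n-1}$ and $\mu=\mu_{n-1}$, and note that $\sigma\kappa\ge K/4\ge1$. By Lemma 3.3(ii), (4.4), Lemma 4.1 and (4.1),
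$$
\begin{aligned}
|D'U|_+&\le C\big(|\partial_tD'U|_e+|\mathcal C_{D'}|_e+\sigma^{-1}|D'U|_e\big)\\
&\le C_3\Big(\varepsilon+\frac A{R_0}+\frac1K\Big)\kappa\mu W_{D'} ,
\end{aligned}
$$
where $C_3\ge1$ depends only on $M$. Take $\varepsilon^{-1}=K=36C_3$ and $C_2\ge36C_3$. Then
$$|D'U|_+\le\tfrac1{12}\kappa\mu W_{D'} .$$
For $n=\bar n$, this and (4.1) give the second assertion.

Now let $D=\partial_iD'$. We use (3.3) with $\kappa/4$ in place of $\kappa$, together with $\mu\le\sqrt{2\sigma\kappa}$:
$$|DU|_e\le\frac\kappa4|D'U|_e+\frac2{\sqrt{\sigma\kappa}}|D'U|_+\le\Big(\frac14+\frac{\sqrt2}6\Big)\kappa W_{D'}\le\frac12W_D .$$

*Step 2: the monomial $D=\partial_t^n$.* Since $1+s_0\le p$, (4.3) gives
$$
\|\partial_tU\|_{s_0}\le CA .\tag{4.7}
$$
Apply Lemma 3.3(iii) to (4.4), using the second estimate of Lemma 4.1:
$$|DU(t)|_e\le C|DU(0)|_e+C\int_0^t(\sigma^{-1}+An)W_D\,dt' .$$
Because $n$ is high, $\sigma^{-1}\le n\min\{R_0,1/\sigma\}$. Lemma 4.2 and (4.5) therefore give
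$$|DU(t)|_e\le C\Big(\frac{A_0}A+\frac{A+\min\{R_0,1/\sigma\}}\beta\Big)W_D(t).$$
By (4.6), this is at most $\frac12W_D(t)$ when $C_2$ is large. ∎

Once (a) is known for all $D$, it yields an analytic bound. Expand the exponential weight and use $\omega_{m+s_0+1}\le R^mm!$. For $a=1/(2dR)$ this gives
$$
\|U\|_{s_0+1,a}\le\sum_{m\ge0}\frac{a^m}{m!}\,d^{m+s_0+1}A\,\omega_{m+s_0+1}\le2d^{s_0+1}A .\tag{4.8}
$$

### 4.1. Existence time uniformly in $\sigma$

**Proof of Theorem 2.1(i).** Let $\sigma\le\alpha$, and set
$$A=C_2,\qquad R_0=C_2^3/\alpha,\qquad \beta=C_4R_0,\qquad T=(\log2)/\beta ,$$
with $C_4\ge2C_2$ to be chosen. Then (4.6) holds, and $R\le2R_0$ on $[0,T]$. Let $P$ have finite rank, so that (3.1) is an ordinary differential equation. Let $U$ be its solution with $U(0)=PU_0$.

Fix a high $\bar n$. The finitely many inequalities in $(\mathrm H_{\bar n})$, and the inequality $\|U\|_{s_0}\le2M$, are strict at $t=0$. Suppose that they hold on an interval $[0,T']\subset[0,T]$. We show that they are strict there.

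Proposition 4.3 handles the high orders. By (4.7),
$$\|U(t)\|_{s_0}\le M+CAT<2M$$
if $C_4$ is large.

Let $D$ have low order $n$. Then
$$\sigma R_0n\le\max\{K,\sigma R_0n_*\}\le C,$$
so $\kappa_{n+1}\le2R_0n$ and $\mu_{n+1}\le C$. It follows that $W_{\partial_tD}\le CR_0nW_D$, by (4.1) if $n\ge n_*$ and directly otherwise. Also $n\int_0^tW_D\,dt'\le C\beta^{-1}W_D(t)$, by (4.5) if $n\ge n_*$ and because $t\le1/\beta$ otherwise. Since $n+1\le\bar n$, we may use (a) for $\partial_tD$:
$$|DU(t)|_e\le|DU(0)|_e+\int_0^tW_{\partial_tD}\,dt'\le\Big(\frac14+\frac C{C_4}\Big)W_D(t).$$
This is at most $\frac12W_D(t)$ for $C_4=C_4(M)$ large.

By continuity, $U$ exists and satisfies $(\mathrm H_{\bar n})$ on $[0,T]$. As $\bar n$ can be arbitrarily large, (a) holds for all $D$, uniformly in $P$. By the Arzelà–Ascoli theorem, a subsequence of the Galerkin solutions converges in $C^\infty([0,T]\times\mathbb T^d)$ to a solution $U^\sigma$ of (2.3). By (4.8),
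$$
\|U^\sigma(t)\|_{s_0+1,\alpha_1}\le C,\qquad \alpha_1=\frac1{4dR_0}.\tag{4.9}
$$
Both $T$ and $\alpha_1$ are fixed multiples of $\alpha$. Uniqueness was proved after Lemma 3.3.

The condition $\sigma\le\alpha$ was used only to bound $\sigma R_0$. For $\alpha<\sigma\le1$ the proof is the same, with $C_4$ depending on $\alpha$. ∎

### 4.2. Persistence time for fixed $\sigma$

**Proof of Theorem 2.2.** Assume first that $U$ is smooth, and take $P$ to be the identity. By (3.4) there is $A\ge C_2$, depending only on $M$, such that
$$|DU|_e\le\tfrac12A\varepsilon^{n_*}\le\tfrac12W_D\quad\text{on }[0,T]\qquad(n\le n_*).$$
Set
$$R_0=\alpha^{-1}\max\{C_2A^2,K/\sigma\},\qquad \beta=C_2(A+1/\sigma).$$
Then (4.6) holds and every order $n>n_*$ is high. Proposition 4.3 and continuity give $(\mathrm H_{\bar n})$ on $[0,T]$ for every $\bar n>n_*$. The analytic bound now follows from (4.8). The Gevrey regularity in time follows from
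$$W_{\partial_t^n}\le AR^nn!\,(1+Rn)^{n/2}.$$

In general, Theorem 2.1(i) and uniqueness show that $U$ is smooth on some interval $[0,T_1]$. Let $T^*\le T$ be the supremum of such $T_1$. The bound just proved is uniform on $[0,T^*)$. Hence Theorem 2.1(i) can be applied at every $t<T^*$, with an existence time independent of $t$. By uniqueness, $T^*=T$ and $U$ is smooth on $[0,T]$. ∎

## 5. The limit $\sigma\to0$

**Proof of Theorem 2.1(ii).** Let $0<\sigma,\sigma'\le\alpha$, and let $U$ be a convex combination of $U^\sigma(t)$ and $U^{\sigma'}(t)$. By (4.9),
$$\|\tau_{iy}U-U\|_{s_0}\le C\max_i|y_i|\qquad\text{for }\max_i|y_i|\le\alpha_1 .$$
So there is $\alpha_2=c_2\alpha\le\alpha_1$, with $c_2=c_2(M)>0$, such that $\tau_zU\in\mathcal O^{s_0}_{2M+1}$ whenever $\max_i|\operatorname{Im}z_i|<\alpha_2$.

For real $z$ we have
$$\tau_z\mathcal L_0(U)Z=\mathcal L_0(\tau_zU)\tau_zZ,\qquad \tau_z\mathcal H(\eta)=\mathcal H(\tau_z\eta).$$
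When $Z$ is a trigonometric polynomial, each Fourier coefficient of these identities is holomorphic in $z$. The identities therefore extend to the complex $z$ above. Moreover,
$$\|f\|_{r,a}^2\le\sum_{y\in\{-a,a\}^d}\|\tau_{iy}f\|_r^2\le2^d\|f\|_{r,a}^2 .$$
Lemma 3.2 and density now give, for $0\le a<\alpha_2$,
$$\|\mathcal L_0(U)Z\|_{-1/2,a}\le C\|Z\|_{1/2,a},\qquad \|\mathcal H(\eta)\|_{0,a}\le C .$$

The difference $Z=U^\sigma-U^{\sigma'}$ solves
$$\partial_tZ=\int_0^1\mathcal L_0(U^{\sigma'}+\vartheta Z)Z\,d\vartheta+\big(0,\ \sigma\mathcal H(\eta^\sigma)-\sigma'\mathcal H(\eta^{\sigma'})\big).$$
With $a(t)=\alpha_2/2-bt$, we obtain
$$\frac12\frac d{dt}\|Z\|_{0,a(t)}^2+b\|Z\|_{1/2,a(t)}^2\le C\|Z\|_{1/2,a(t)}^2+C(\sigma+\sigma')\|Z\|_{0,a(t)} .$$
Take $b=C$. Then
$$\|Z(t)\|_{0,\alpha_2/4}\le C(\sigma+\sigma')t\qquad\text{for } t\le\min\{T,\alpha_2/(4b)\}.$$
Thus $U^\sigma$ converges as $\sigma\to0$. By (4.9), the convergence holds in every Sobolev space, so the limit $U^0$ solves (2.3) with $\sigma=0$. Letting $\sigma'\to0$ gives the rate.

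Finally, consider two solutions with $\sigma=0$ and the same data that are bounded in an analytic Gevrey norm. The same estimate shows that they agree on an interval whose length depends only on that norm and that bound. Iteration gives uniqueness. ∎

**Proof of Theorem 2.3.** We use the standard passage from linear to nonlinear instability, as in [14].

At $U=0$ we have $N_\pm=\Lambda^{-1}$, $B_\pm=0$ and $V_\pm=v_\pm$. By (3.2) and (6.1) below, $\mathcal L_\sigma(0)$ is a Fourier multiplier with eigenvalues
$$-i(\rho_+v_++\rho_-v_-)\cdot k\pm\Big(\rho_+\rho_-\big((v_+-v_-)\cdot k\big)^2-g'|k|-\sigma|k|^3\Big)^{1/2}.$$
For small $\sigma$, their largest real part $\lambda$ is comparable to $1/\sigma$. It is attained at a mode $k_\sigma$ with $|k_\sigma|$ comparable to $1/\sigma$.

On the modes $|k|\ge C/\sigma$, the conserved form $\langle\mathcal A(0)Z,Z\rangle$ is equivalent to $|Z|_e^2$. On each remaining mode, $\mathcal L_\sigma(0)$ is a $2\times2$ matrix of norm $O(1/\sigma)$. Hence
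$$|e^{t\mathcal L_\sigma(0)}Z|_e\le C(1+t/\sigma)e^{\lambda t}|Z|_e .$$

Let $Z_\sigma$ be the real part of a fastest growing eigenmode, normalized so that $|e^{t\mathcal L_\sigma(0)}Z_\sigma|_e=e^{\lambda t}$. Take
$$U_0^\sigma=\delta Z_\sigma,\qquad \delta=e^{-2\alpha|k_\sigma|_1}.$$
Then $\|U_0^\sigma\|_{s,\alpha}\to0$, and $t_*=\lambda^{-1}\log(1/\delta)\le C_*\alpha$.

Suppose that a sequence of these solutions is bounded in $C([0,t_*];H^s)$. Since $\mathcal F_\sigma(0)=0$ and $s\ge4s_0$, Lemma 3.3(i) and interpolation give
$$|\mathcal F_\sigma(U)-\mathcal L_\sigma(0)U|_e\le C\|U\|_{s_0}^2\le C|U|_e^{3/2}.$$
As long as $|U(t)|_e\le2\delta e^{\lambda t}$, Duhamel's formula therefore yields
$$|U(t)-\delta e^{t\mathcal L_\sigma(0)}Z_\sigma|_e\le C\sigma(\delta e^{\lambda t})^{3/2}.$$
For small $\sigma$, continuity shows that this holds up to $t_*$. The modes $\pm k_\sigma$ of $U(t_*)$ then have $|\cdot|_e$-norm at least $1/2$. So $\|U(t_*)\|_s\ge c|k_\sigma|^{s-1}\to\infty$, a contradiction.

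For the last assertion, take $\delta=e^{-2|k_\sigma|^\theta}$. Then $t_*=O(\sigma^{1-\theta})\to0$, and the same argument applies. ∎

## 6. Appendix

**Proof of Lemma 3.2.** *The operators $N_\pm$, $G$ and $\ell$.* Flatten the interface by $y=\zeta+\eta(x)$. Then $N_\pm f$ is the mean-free trace of the solution $\varphi\in\dot H^1(\mathbb T^d\times\mathbb R_\pm)$, modulo constants, of
$$\iint(\nabla_x\varphi-\nabla\eta\,\partial_\zeta\varphi)\cdot(\nabla_x\chi-\nabla\eta\,\partial_\zeta\chi)+\partial_\zeta\varphi\,\partial_\zeta\chi=\int f\,\chi(\cdot,0)\qquad\text{for all }\chi .$$
This form is a polynomial in $\nabla\eta\in L^\infty$. For real $\eta$ it is symmetric and coercive.

If a regular operator is uniformly coercive for real $U$ in bounded sets, its inverse is regular, by the Lax–Milgram lemma and a Neumann series. Hence $N_\pm:H^{-1/2}\to H^{1/2}$ is regular, and it is symmetric for real $\eta$. Testing with the flat harmonic extension of $\Lambda^{-1}f$ gives
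$$\langle N_\pm f,f\rangle\ge c\|f\|_{-1/2}^2 .$$
Thus $\rho_-N_-+\rho_+N_+$ is coercive, uniformly in $\rho_\pm$. The assertions on $G$ and $(PGP)^{-1}P$ for $r=\frac12$ follow.

The same reasoning applies to
$$\ell h=-\mathcal H'(\eta)h=-\operatorname{div}\big(a(\nabla\eta)\nabla h\big),$$
where $a(\xi)$ is the positive definite Hessian of $\sqrt{1+|\xi|^2}$. Lemma 3.1 extends these assertions to all $r\ge\frac12$.

By (2.1), (2.2) and the algebra property of Sobolev spaces, $w$, $\psi_\pm$, $B_\pm$, $V_\pm$ and $\mathcal H(\eta)$ are regular with values in every Sobolev space. Hence so is $\mathcal F_\sigma$.

*The linearization.* The computation is the usual one for shape derivatives; see [20]. Let a dot denote the derivative at a smooth real $U$ in a smooth real direction $(h,f)$. The function $\dot\phi_\pm$ is harmonic, with trace $u_\pm=\dot\psi_\pm-B_\pm h$. Differentiating the kinematic condition and using $\partial_y^2\Phi_\pm=-\Delta_x\Phi_\pm$, we get
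$$\dot w=(\partial_y-\nabla\eta\cdot\nabla_x)\dot\phi_\pm\big|_{y=\eta}-\operatorname{div}(hV_\pm).$$
So $u_\pm=\mp N_\pm(\dot w+\operatorname{div}(hV_\pm))$ up to constants. Define, with means removed,
$$
\begin{aligned}
\Theta h&=[\![B]\!]h+\sum_\pm\rho_\pm N_\pm\operatorname{div}(hV_\pm),\\
\Theta^*f&=[\![B]\!]f-\sum_\pm\rho_\pm V_\pm\cdot\nabla N_\pm f,\\
Sh&=\sum_\pm\rho_\pm V_\pm\cdot\nabla N_\pm\operatorname{div}(hV_\pm)+\big([\![V\cdot\nabla B]\!]+g'\big)h .
\end{aligned}\tag{6.1}
$$
Since $[\![u]\!]=f-[\![B]\!]h$ up to a constant, we find $\dot w=G(f-\Theta h)$.

Next differentiate $q$, using $V_\pm=v_\pm+\nabla\psi_\pm-B_\pm\nabla\eta$. The terms containing $\dot B_\pm$ cancel by the second relation in (2.2). What remains is
$$\dot q=[\![V\cdot\nabla u+hV\cdot\nabla B-B\dot w]\!]=-\Theta^*\dot w+(S-g')h .$$
This proves (3.2) for smooth real arguments. The formula extends by continuity and the identity theorem. The symmetry of $S$ and the mapping properties of $\Theta$, $\Theta^*$ and $S$ can be read from (6.1). ∎

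**Proof of Lemma 4.1.** The map $\mathcal F=\mathcal F_\sigma$ commutes with translations. Faà di Bruno's formula therefore gives
$$\mathcal C_D=\sum_{m\ge1}\frac1{(m+1)!}\sum_{D_0\cdots D_m=D}\frac{D!}{D_0!\cdots D_m!}\,\mathcal F^{(m+1)}(U)[D_0U,\dots,D_mU].$$
Here $D!=j!\,\gamma!$, and each $D_i$ has order $n_i\ge1$ and contains $j_i$ time derivatives.

By symmetry, at the cost of a factor $m+1$, we may assume that $n_0$ is the largest order. Then
$$\frac n{m+1}\le n_0\le n-1,\qquad n_i+s_0\le\frac n2+s_0\le n\quad(i\ge1).$$
We apply Lemma 3.3(i), estimating $D_0U$ by (b) and the other factors by (4.3).

The powers of $L$ multiply to $L^j$. The factors $\mu$ multiply to
$$\mu_{n_0+2}^{j_0+1}\prod_{i\ge1}\mu_{n_i+s_0}^{j_i}\le\mu_{n+1}^{j+1}\le C\mu_n^{j+1}.$$
If $D=\partial_t^n$, then $j_1\ge1$. In that case the same product is at most
$$\mu_{n+1}^j\,\mu_{n_1+s_0}\le C\mu_n^j\sqrt{\kappa_{n_1+s_0}} .$$
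This is the source of the gain for time derivatives. Put $\nu=1$ if $D=\partial_t^n$, and $\nu=\mu_n$ otherwise.

For fixed orders $n_0,\dots,n_m$, the multinomial coefficients sum to $n!/(n_0!\cdots n_m!)$. Hence
$$
|\mathcal C_D|_e\le\nu A(L\mu_n)^j\,n!\,R^n\sum_{m\ge1}(CA)^m\sum_{\substack{n_0+\dots+n_m=n\\ 1\le n_i\le n_0}}a_{n_0}b_{n_1}\cdots b_{n_m},\tag{6.2}
$$
where
$$a_k=\frac{\omega_{k+1}}{k!\,R^k},\qquad b_k=\frac{\sqrt{\kappa_{k+s_0}}\;\omega_{k+s_0}}{k!\,R^k}.$$

Since $p=s_0+2$, we have $b_1=1/R$, $b_2=1/(2R^2)$ and
$$b_k=R^{-3/2}\frac{\sqrt{k-2}}{k(k-1)}\qquad(k\ge3).$$
Thus $\sum_kb_k\le4/R$.

Next, $a_k\le p^{p-1}(Rk)^{1-p}$ for $k\ge p$, and $a_k\le p^{p-1}k^{1-p}$ for $k<p$. If $n_0<p$, then $m+1>n/p\ge2p$, and so $R^{p-1}\le R^{(m-1)/2}$. Using $n_0\ge2^{-m}n$, we obtain in both cases
$$a_{n_0}\le C^mR^{(m-1)/2}(Rn)^{1-p}.$$

Finally, $n!\,R^n(Rn)^{-p}\le\omega_n$. Inserting these bounds in (6.2) gives, with $C=C(M)$,
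$$|\mathcal C_D|_e\le\nu\,n\,W_D\sum_{m\ge1}(4CA)^mR^{-(m-1)/2}.$$
If $\sqrt R\ge8CA$, the sum is at most $8CA$. The lemma follows with $C_1=8C$. ∎
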